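\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts,bm,cite,geometry}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\bf Optimal sum uncertainty relations based on $(\alpha,\beta,\gamma)$ modified weighted Wigner-Yanase-Dyson skew information of quantum channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent {\bf Abstract}\\
We determine the best homogeneous, dimension-independent lower bound on the sum of the $(\alpha,\beta,\gamma)$ modified weighted Wigner-Yanase-Dyson ($(\alpha,\beta,\gamma)$ MWWYD) skew informations of $N$ quantum channels, given the skew informations of any prescribed real combinations of their Kraus operators. It dominates every earlier norm-inequality bound built from the same quantities. Our main results concern the case where only pairwise sums of Kraus operators are used, which in general do not determine the sum. In fixed dimension the optimal bound then has relative error $O(N^{-1/2})$ for all states and channels, and it equals the sum whenever no channel outweighs all the others. We also give a closed-form bound, with no search over permutations, whose error does not grow with $N$. In contrast, the earlier bounds can lose a fixed fraction of the sum, even those that use pairwise differences as well. Unitary channels are treated as a special case.

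\vskip0.2in

\noindent {\bf 1. Introduction}\\

The uncertainty principle goes back to Heisenberg \cite{HW}. In the form due to Robertson \cite{RH}, it bounds the standard deviations of two observables $A$ and $B$ in a state $|\psi\rangle$ by
\begin{equation}
\Delta A\,\Delta B\geq \tfrac12|\langle\psi|[A,B]|\psi\rangle|.
\end{equation}
Later formulations use entropy \cite{DD,MHU}, majorization \cite{FGG} or the {\it Wigner-Yanase} (WY) skew information \cite{WY}. Weighted versions of the last quantity were introduced in \cite{FYK,CZL,Zhang}. Xu, Wu and Fei \cite{XWF1} unified them in the {\it $(\alpha,\beta,\gamma)$ MWWYD skew information} of a state $\rho$ and an arbitrary operator $E$,
\begin{equation}\label{def}
\K_{\rho,\gamma}^{\alpha,\beta}(E)=\frac12\left\|\left[(1-\gamma)\rho^\alpha+\gamma\rho^\beta,E\right]\rho^{\frac{1-\alpha-\beta}{2}}\right\|^2,
\quad \alpha,\beta\geq0,\ \alpha+\beta\leq1,\ 0\leq\gamma\leq1,
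\end{equation}
where $\|\cdot\|$ is the Hilbert-Schmidt norm and $\rho^0=I$. We abbreviate it to $\K(E)$. We assume $(1-\gamma)\alpha+\gamma\beta>0$, since otherwise $\K$ vanishes identically.

For a channel with Kraus operators $E_i$ one sets $\K(\Phi)=\sum_i\K(E_i)$ \cite{LS,XWF1}. Given $N>2$ channels $\Phi_t(\rho)=\sum_{i=1}^nE_i^t\rho(E_i^t)^\dag$ on a $d$-dimensional system, a sum uncertainty relation is a lower bound on
\begin{equation}
S=\sum_{t=1}^N\K(\Phi_t).
\end{equation}
For the WY skew information, Fu, Sun and Luo \cite{FSL} treated two channels. Zhang, Gao and Yan \cite{ZGY} and Zhang, Wu and Fei \cite{ZWF} treated $N$ channels, by norm inequalities of the kind used for observables in \cite{CF,CFL}. Metric-adjusted versions appear in \cite{Cai,Ren,ZWMF}.

To state the known bounds, choose permutations $\pi=(\pi_1,\dots,\pi_N)$ of $\{1,\dots,n\}$ and put
\[
p^\pm_{ts}=\Big[\sum_{i=1}^n\K\big(E^t_{\pi_t(i)}\pm E^s_{\pi_s(i)}\big)\Big]^{1/2},\qquad
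z=\Big[\sum_{i=1}^n\K\Big(\sum_{t=1}^NE^t_{\pi_t(i)}\Big)\Big]^{1/2}.
\]
The main result of Xu, Wu and Fei in \cite{XWF2} is $S\geq\max\{LB1,LB2,LB3\}$, where
\begin{align}
LB1&=\max_\pi\frac1{N-2}\Big\{\sum_{t<s}(p^+_{ts})^2-\frac1{(N-1)^2}\Big(\sum_{t<s}p^+_{ts}\Big)^2\Big\},\\
LB2&=\max_\pi\Big\{\frac{z^2}N+\frac2{N^2(N-1)}\Big(\sum_{t<s}p^-_{ts}\Big)^2\Big\},\\
LB3&=\max_{\pi,\pm}\frac1{2(N-1)}\Big\{\sum_{t<s}(p^\pm_{ts})^2+\frac2{N(N-1)}\Big(\sum_{t<s}p^\mp_{ts}\Big)^2\Big\}.
\end{align}
Replacing $(\sum_{t<s}p^\pm_{ts})^2$ by $\sum_i\big(\sum_{t<s}\K(E^t_{\pi_t(i)}\pm E^s_{\pi_s(i)})^{1/2}\big)^2$ gives the bounds $\overline{LB}1$, $\overline{LB}2$, $\overline{LB}3$ of \cite{XWF1}. By Minkowski's inequality, $\overline{LB}1\geq LB1$, $\overline{LB}2\leq LB2$ and $\overline{LB}3\leq LB3$.

The strongest norm inequalities of this type that we know are those of Li, Gao and Yan \cite{LGY}; see \cite{XWF3} for later bounds in the $(\alpha,\beta,\gamma)$ setting. They start from the identities
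\begin{equation}\label{id}
\sum_{t<s}(p^+_{ts})^2=(N-2)S+z^2,\qquad \sum_{t<s}(p^-_{ts})^2=NS-z^2 .
\end{equation}
For $m,l>0$ and $\nu=mN+(N-2)l$ these give $\nu S=l\sum_{t<s}(p^+_{ts})^2+m\sum_{t<s}(p^-_{ts})^2+(m-l)z^2$. Estimating one of the three terms, each time in the better of the two ways above, yields
\begin{equation}\label{MB}
MB1=S-\frac{l\Delta_+}{\nu},\quad MB2=S-\frac{m\Delta_-}{\nu},\quad
MB3=S-\frac{(l-m)(N-2)}{\nu}\big(S-\overline{LB}1\big),
\end{equation}
where $l>m$ in $MB3$. Here we have written each bound through its distance to $S$, with $\Delta_\pm=\min_\pi\sum_{t<s}(p^\pm_{ts}-\bar p^{\,\pm})^2$ and $\bar p^{\,\pm}$ the mean of the $p^\pm_{ts}$ over $t<s$. In the same notation,
\begin{equation}\label{LBdef}
LB2=S-\frac{\Delta_-}{N},\qquad LB3=S-\frac{\min\{\Delta_+,\Delta_-\}}{2(N-1)}.
\end{equation}
Other recent work concerns state-independent bounds \cite{Sahil} or sums of squares of a different uncertainty measure \cite{ZHJ}.

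These formulas show that a bound has to be judged together with the quantities it uses. Those entering $LB2$, $LB3$ and (\ref{MB}) already determine $S$ through (\ref{id}), which is why (\ref{MB}) tends to $S$ for limiting values of $m/l$. The pairwise sums $\K(E_i^t+E_j^s)$ entering $LB1$ and $\overline{LB}1$ do not determine $S$. We find the best bound for any choice of quantities. We then show that, for many channels, pairwise sums alone give more than the earlier bounds obtain from all their quantities, under a mild condition.

Section 2 contains the optimal relation, a closed-form relation, their errors and the comparison with the bounds above. Section 3 deals with unitary channels, and Section 4 summarizes the results.\\

\noindent {\bf 2. Optimal sum uncertainty relations for arbitrary $N$ quantum channels in terms of $(\alpha,\beta,\gamma)$ MWWYD skew information}\\

We regard operators as vectors in a real inner product space, with $\langle X,Y\rangle=\mathrm{Re}\,\Tr X^\dag Y$. For $a=(t,i)$ write $E_a=E_i^t$ and
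\[
v_a=v_i^t=\tfrac1{\sqrt2}\left[(1-\gamma)\rho^\alpha+\gamma\rho^\beta,E_i^t\right]\rho^{\frac{1-\alpha-\beta}2},\qquad G_{ab}=\langle v_a,v_b\rangle .
\]
Then $S=\Tr G$, and $\K(\sum_ac_aE_a)=c^TGc$ for $c\in\mathbb R^{Nn}$. Throughout, we put
\begin{equation}
r=\mathrm{rank}\,G,\qquad k=\max_t\K(\Phi_t).
\end{equation}
Each $v_a$ has zero diagonal in an eigenbasis of $\rho$, so $r\leq2d(d-1)$ for all $N$ and $n$. In particular $r\leq4$ for qubits. An $Nn\times Nn$ matrix $X$ is split into $n\times n$ blocks $X_{ts}$, and $\one$ denotes an all-ones vector.

A finite set $\mathcal C\subset\mathbb R^{Nn}$ specifies which quantities $\K(\sum_ac_aE_a)$, $c\in\mathcal C$, a bound may use. We call them the {\it data}. A bound is {\it homogeneous} if multiplying all data by $\varepsilon>0$ multiplies it by $\varepsilon$. All the bounds on $S$ displayed in Section 1 are homogeneous.\\

\noindent{\bf Theorem 1} For any state, any $N$ channels and any $\mathcal C$,
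\begin{equation}\label{OB}
S\geq OB(\mathcal C):=\min\Big\{\Tr X:\ X\geq0,\ \ c^TXc=\K\Big(\sum_ac_aE_a\Big)\ \text{for all }c\in\mathcal C\Big\},
\end{equation}
where $X$ is real symmetric. If $L$ is a homogeneous function of the data which is a lower bound on the sum for all states and channels in all finite dimensions, then $L\leq OB(\mathcal C)$.

\noindent\textit{Proof} The matrix $G$ is feasible, which gives the inequality. The minimum is attained because the feasible $X$ with $\Tr X\leq S$ form a compact set.

Let a minimizer $X$ be the Gram matrix of vectors $x_a\in\mathbb R^{Nn}$. We realize a multiple of $X$ by channels. Take pairwise anticommuting Hermitian unitaries $\Gamma_0,\dots,\Gamma_{Nn}$ on some $\mathbb C^{d'}$, for instance tensor products of Pauli matrices. Put $\Gamma(x)=\sum_{j\geq1}x_j\Gamma_j$, so that $\Gamma(x)^2=|x|^2I$.

For the state $\rho'=(I+\Gamma_0/2)/d'$ we have $(1-\gamma)\rho'^\alpha+\gamma\rho'^\beta=b_0I+b_1\Gamma_0$ with $b_1>0$. The commutator of this operator with $\lambda I+\mathrm i\Gamma(x)$ is $2\mathrm ib_1\Gamma_0\Gamma(x)$, which is $2b_1|x|$ times a unitary. Hence, in the state $\rho'$,
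\[
\K(\lambda I+\mathrm i\Gamma(x))=\kappa'|x|^2,\qquad \kappa'=2b_1^2\,\Tr\rho'^{\,1-\alpha-\beta}>0 .
\]
For small $\eta>0$ define $E'^{\,t}_i=\lambda_tI+\mathrm i\eta\Gamma(x_i^t)$, where $\lambda_t$ is real and $n\lambda_t^2=1-\eta^2\sum_i|x_i^t|^2$. Then $\sum_i(E'^{\,t}_i)^\dag E'^{\,t}_i=I$, so these operators define $N$ channels. Their Gram matrix is $\varepsilon X$ with $\varepsilon=\kappa'\eta^2$. Their data are therefore $\varepsilon$ times the given data, and their sum is $\varepsilon\,OB(\mathcal C)$. Applying $L$ to them gives $\varepsilon L\leq\varepsilon\,OB(\mathcal C)$. $\Box$\\

Thus (\ref{OB}) dominates each bound of Section 1 on that bound's own data. For the data of $LB2$, $LB3$ or (\ref{MB}) it returns $S$, which merely restates the known identities (\ref{id}). From now on we use only the pairwise sums
\begin{equation}\label{D}
D^{ts}_{ij}=\K(E_i^t+E_j^s),\qquad t\neq s,\quad 1\leq i,j\leq n,
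\end{equation}
and write $OB$ for the corresponding value of (\ref{OB}). By Theorem 1,
\begin{equation}
S\geq OB\geq\overline{LB}1\geq LB1 .
\end{equation}
One semidefinite program of size $Nn$ replaces the search over $(n!)^{N-1}$ relative orderings. Like the earlier bounds, $OB$ refers to given Kraus representations. Note that any lower bound on $\sum_a\|v_a\|^2$ in terms of (\ref{D}) that holds for arbitrary vectors is also a lower bound on $OB$, since it applies to Gram vectors of a minimizer.

We next give a bound that needs no optimization. Let $D$ be the $Nn\times Nn$ matrix with entries (\ref{D}) and zero diagonal blocks. Let $\bar D$ be the $N\times N$ matrix with $\bar D_{ts}=\frac1n\sum_{i,j}D_{ij}^{ts}$ and zero diagonal. With $H_j=I_j-\frac1j\one\one^T$, put
\[
A=H_N\bar DH_N,\qquad B=(I_N\otimes H_n)D(I_N\otimes H_n).
\]
This double centering is the classical device of distance geometry \cite{Sch}. For a Hermitian matrix $Y$, let $\Tr Y_-$ be the sum of the absolute values of its negative eigenvalues.\\

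\noindent{\bf Theorem 2} For any state and any $N$ channels,
\begin{equation}\label{CB}
S\geq OB\geq CB:=\frac{N}{4(N-1)}\big(\Tr A_-+\Tr B_-\big)\geq S-\frac{3r+2}2\,k .
\end{equation}

\noindent\textit{Proof} We use $\Tr Y_-=\max_\Pi(-\Tr\Pi Y)$, the maximum being over orthogonal projections. It implies $\Tr(Y_1-Y_2)_-\leq\Tr Y_2$ for $Y_1,Y_2\geq0$.

Put $K_t=\sum_i\|v_i^t\|^2$, $\bar v_t=n^{-1/2}\sum_iv_i^t$, $w_i^t=v_i^t-n^{-1/2}\bar v_t$ and $M=\sum_t\|\bar v_t\|^2$. Let $\bar G$ and $W$ be the Gram matrices of the $\bar v_t$ and of the $w_i^t$. Both have rank at most $r$, and $\Tr W=S-M$. For $t\neq s$ we have $\bar D_{ts}=K_t+K_s+2\bar G_{ts}$. Centering removes all terms that depend on one index only, so
\[
A=2H_N(\bar G-\Lambda)H_N,\qquad B=2(W-W_0),
\]
where $\Lambda=\mathrm{diag}(K_t+\|\bar v_t\|^2)$ and $W_0$ is the block diagonal part of $W$. It follows that
\[
\Tr A_-\leq2\,\Tr H_N\Lambda=2(1-1/N)(S+M).
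\]
With $\Omega=\mathrm{diag}(e^{2\pi\mathrm it/N})\otimes I_n$ we have $W_0=\frac1N\sum_{j=0}^{N-1}\Omega^jW\Omega^{-j}$. Hence $B/2=(1-\frac1N)W-\frac1N\sum_{j=1}^{N-1}\Omega^jW\Omega^{-j}$, and
\[
\Tr B_-\leq2(1-1/N)(S-M).
\]
Adding the two estimates gives $CB\leq S$. The argument holds for arbitrary vectors, so $CB\leq OB$.

For the last inequality, let $\Pi$ project onto $\ker\bar G\cap\one^\perp$ and let $\Pi'$ project onto $\ker W$. These spaces have codimension at most $r+1$ and $r$. Since $0\leq\Lambda\leq2kI$ and $0\leq W_0\leq kI$,
\[
\Tr A_-\geq2\,\Tr\Pi\Lambda\geq2\big(S+M-2(r+1)k\big),\qquad
\Tr B_-\geq2\,\Tr\Pi'W_0\geq2(S-M-rk).
\]
Therefore $CB\geq\frac14(\Tr A_-+\Tr B_-)\geq S-(3r+2)k/2$. $\Box$\\

For qubits, $CB$ thus misses the sum by at most $7k$, however many channels there are. The optimal bound has two further properties: its relative error is small even if a few channels carry most of the sum, and it is often exact. To state the second, attach to each channel the quadratic form
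\[
Q_t(b,y)=\sum_{i=1}^n\big(b+\langle y,v_i^t\rangle\big)^2,\qquad b\in\mathbb R,\ y\in\mathbb C^{d\times d}.
\]

\noindent{\bf Theorem 3} (i) For any state and any $N>2r+2$ channels,
\begin{equation}\label{rel}
OB\geq\frac{1-\tau}{1+\tau}\,S,\qquad \tau=\sqrt{\frac{r+1}{N-r-1}} .
\end{equation}
(ii) If $Q_t\leq\sum_{s\neq t}Q_s$ for every $t$, then $OB=S$.\\
(iii) Fix $\rho$, $d$ and $n$, and draw the tuples $(E_1^t,\dots,E_n^t)$, $t=1,2,\dots$, independently from any one distribution. Then almost surely $OB=S$ for all sufficiently large $N$.

\noindent\textit{Proof} Let $X$ be a minimizer and put $\delta_a=X_{aa}-G_{aa}$. The constraints say that $X_{ab}-G_{ab}=-(\delta_a+\delta_b)/2$ whenever $a$ and $b$ belong to different channels. Hence
\begin{equation}\label{R}
R=X-G+\tfrac12(\delta\one^T+\one\delta^T)
\end{equation}
is block diagonal, and $\Tr R_{tt}=2(\Tr X_{tt}-\Tr G_{tt})$. Let $\mathcal W$ be the span of $\one$ and the range of $G$, so that $\dim\mathcal W\leq r+1$.

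(i) For $c\perp\mathcal W$ we have $c^TRc=c^TXc\geq0$, so $R$ has at most $r+1$ negative eigenvalues. Every block with negative trace contributes one. Thus $T=\{t:\Tr X_{tt}<\Tr G_{tt}\}$ has at most $r+1$ elements.

Let $u_t=(v_1^t,\dots,v_n^t)$, and form $u'_t$ in the same way from Gram vectors of $X$. Put $\xi_t=\|u_t\|+\|u'_t\|$. For $t\neq s$,
\[
\|u_t\|-\|u_s\|\leq\|u_t+u_s\|=\|u'_t+u'_s\|\leq\|u'_t\|+\|u'_s\|.
\]
So $\|u_t\|-\|u'_t\|\leq\xi_s$, and hence $\|u_t\|^2-\|u'_t\|^2\leq\xi_t\xi_s$. Sum over $t\in T$, average over $s\notin T$, and apply the Cauchy-Schwarz inequality:
\[
S-OB\leq\frac{\sum_{t\in T}\xi_t\sum_{s\notin T}\xi_s}{N-|T|}
\leq\tau\Big(\sum_{t\in T}\xi_t^2\sum_{s\notin T}\xi_s^2\Big)^{1/2}
\leq\frac\tau2\sum_{t=1}^N\xi_t^2\leq\tau(S+OB).
\]
This is (\ref{rel}).

(ii) It suffices to find a matrix $Z$ with
\begin{equation}\label{Z}
Z\geq0,\qquad Z\mathcal W=0,\qquad Z_{tt}=I_n\ \text{ for all }t,
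\end{equation}
because (\ref{R}) then gives $0\leq\Tr ZX=\Tr ZR=\Tr R=2(OB-S)$.

Let $P$ project onto $\mathcal W$. The elements of $\mathcal W$ are the vectors $(b+\langle y,v_a\rangle)_a$. By hypothesis each block of such a vector carries at most half of its squared norm, which means $P_{tt}\leq I/2$. Also $\sum_{s\neq t}P_{ts}P_{st}=P_{tt}-P_{tt}^2\leq I/4$.

On the compact convex set of tuples $(Y_1,\dots,Y_N)$ of real symmetric matrices with $0\leq Y_t\leq4I$, consider the continuous map
\[
Y_t\longmapsto(I-P_{tt})^{-1}\Big[I-\sum_{s\neq t}P_{ts}Y_sP_{st}\Big](I-P_{tt})^{-1}.
\]
The bracket lies between $0$ and $I$, so the image lies between $0$ and $(I-P_{tt})^{-2}\leq4I$. By Brouwer's theorem the map has a fixed point. For this point put $Z=(I-P)(\bigoplus_tY_t)(I-P)$. Then $Z_{tt}=(I-P_{tt})Y_t(I-P_{tt})+\sum_{s\neq t}P_{ts}Y_sP_{st}=I$, and (\ref{Z}) holds.

(iii) The $Q_t$ are independent, identically distributed, uniformly bounded nonnegative forms on a finite-dimensional space. Let $\bar Q$ be their expectation. Almost surely every $Q_t$ vanishes on $\ker\bar Q$, so $Q_t\leq C\bar Q$ for a constant $C$. By the strong law of large numbers, $\sum_{s\leq N}Q_s\geq N\bar Q/2$ for all large $N$. If also $N\geq4C$, then $Q_t\leq\frac12\sum_{s\leq N}Q_s$ for all $t\leq N$, and (ii) applies. $\Box$\\

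Part (ii) is modelled on minimum trace factor analysis. There, Saunderson, Chandrasekaran, Parrilo and Willsky \cite{SCPW} proved that a subspace whose projection has all diagonal entries below $1/2$ lies in the kernel of a positive semidefinite matrix with unit diagonal. The construction of $Z$ is a blockwise version of their result.

The order of the error in (\ref{rel}) cannot be improved. Let $n=1$, $1\leq j<N$ and $h=\sqrt{N/j}$, and let $e_0,\dots,e_j$ be orthonormal. Put $v_t=v'_t=e_0$ for $t>j$, and
\[
v_t=-he_0+\sqrt{8(h+1)}\,e_t,\qquad v'_t=(h+2)e_0\qquad(t\leq j).
\]
In both families a pairwise sum has norm $2$, $h+3$ or $2(h+2)$ according as zero, one or two of its indices are at most $j$. The first family has $r=j+1$ and $S\leq18N$, and the sum for the second is smaller by $4j(h+1)$. Hence $1-OB/S\geq\frac29\sqrt{(r-1)/N}$. Up to a common factor, both families come from channels by the proof of Theorem 1. This also confirms that the data (\ref{D}) do not determine $S$.

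We now compare with the bounds that use more data. Some hypothesis is needed: for $n=1$ and orthonormal $v_t$ one has $LB3=S$, while $N$ equal vectors of squared norm $1/2$ have the same pairwise sums, so that $OB\leq S/2$. We measure how much the channels differ from each other by
\[
V=\min_\pi\frac1N\sum_{t<s}(p^-_{ts})^2\ \geq\ \frac1N\sum_{t<s}\Big(\sqrt{\K(\Phi_t)}-\sqrt{\K(\Phi_s)}\Big)^2 .
\]

\noindent{\bf Theorem 4} Suppose that $V\geq\varepsilon Nk>0$. Fix $m,l>0$ and put $\theta=\min\{m,l\}/(m+l)$. Then
\begin{equation}\label{cmp}
CB-\max\{LB2,LB3,MB1,MB2\}\geq k\left(\frac{\theta\varepsilon^2}{8nr}\,N-\frac{3r+4}2\right).
\end{equation}
In particular, $CB$ and $OB$ are strictly larger than these four bounds when $N>4nr(3r+4)/(\theta\varepsilon^2)$.

\noindent\textit{Proof} Fix $\pi$ and a sign. Let $u_t=(v^t_{\pi_t(1)},\dots,v^t_{\pi_t(n)})$, with Gram matrix $G_u$. Put $p_{ts}=\|u_t\pm u_s\|$ for all $t,s$, including $t=s$, and let $\bar p$ be the mean over $t<s$. The matrix $Y=(p_{ts}^2-\bar p^2)$ satisfies $H_NYH_N=\pm2H_NG_uH_N$. The matrix $H_NG_uH_N$ is positive semidefinite, has rank at most $nr$, and has trace $\frac1N\sum_{t<s}\|u_t-u_s\|^2\geq V$. Since $p_{ts},\bar p\leq2\sqrt k$,
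\[
16k\sum_{t,s}(p_{ts}-\bar p)^2\geq\|Y\|^2\geq\|H_NYH_N\|^2\geq\frac{4V^2}{nr}.
\]
The terms with $t=s$ contribute at most $4kN$ to $\sum_{t,s}(p_{ts}-\bar p)^2$. Therefore
\[
\Delta_\pm\geq\frac{V^2}{8nrk}-2kN\geq kN\Big(\frac{\varepsilon^2N}{8nr}-2\Big).
\]
By (\ref{MB}) and (\ref{LBdef}), each of the four bounds is at most $S-\theta\min\{\Delta_+,\Delta_-\}/N$. Combining this with (\ref{CB}) and $2\theta\leq1$ gives (\ref{cmp}). $\Box$\\

For the remaining bound, (\ref{MB}) and (\ref{CB}) show that $CB>MB3$ as soon as $S-\overline{LB}1>\frac{\nu(3r+2)k}{2(l-m)(N-2)}$. For fixed $m$, $l$, $r$ and $k$, this threshold stays bounded as $N$ grows. The next example shows that the gain is not confined to large $N$.\\

{\bf Example 1} Let $\rho=\mathrm{diag}(\lambda,1-\lambda)$ with $\lambda\neq\frac12$, and let $\bm\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices. For a real vector $\mathbf a$ in the $xy$ plane and any scalar $b$, (\ref{def}) gives $\K(bI+\mathrm i\,\mathbf a\cdot\bm\sigma)=\kappa|\mathbf a|^2$, where $\kappa=\K(\sigma_1)>0$. For $0<q\leq\frac12$ take the three channels with Kraus operators
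\[
E^t_{1,2}=\tfrac1{\sqrt2}\Big(\sqrt{1-|\mathbf a_t|^2}\,I\pm\mathrm i\,\mathbf a_t\cdot\bm\sigma\Big),\qquad
\mathbf a_1=(\sqrt q,0,0),\ \ \mathbf a_2=(0,\sqrt q,0),\ \ \mathbf a_3=-\mathbf a_1-\mathbf a_2 .
\]
They are a bit flip channel, a bit-phase flip channel and a dephasing channel about the diagonal axis. Their sum is $S=4\kappa q$.

For arbitrary vectors $v_i^t$ with $N=3$ and $n=2$, put $\bar v_t=(v_1^t+v_2^t)/\sqrt2$ and $\tilde v_t=(v_1^t-v_2^t)/\sqrt2$. Expanding the norms gives
\[
S-\frac18\sum_{t<s}\big(3D^{ts}_{12}+3D^{ts}_{21}-D^{ts}_{11}-D^{ts}_{22}\big)
=\frac12\Big\|\sum_t\tilde v_t\Big\|^2+\frac14\sum_{t<s}\|\bar v_t-\bar v_s\|^2 .
\]
So the expression subtracted from $S$ is a lower bound on $OB$. In our example the right side vanishes, and hence $OB=S$.

Exchanging the two Kraus operators of $\Phi_t$ changes the sign of $\mathbf a_t$. In units of $\sqrt{\kappa q}$, the triples $(p^\pm_{12},p^\pm_{13},p^\pm_{23})$ that occur are therefore $(\sqrt2,x,y)$ with $x,y\in\{1,\sqrt5\}$. Checking these gives $\Delta_\pm=\frac13(6-4\sqrt2)\kappa q$ and $\overline{LB}1=LB1=(\frac{13}2-\sqrt{10})\kappa q$. Thus $OB$ is strictly larger than every bound of Section 1, for all admissible $\alpha,\beta,\gamma,m,l$. Table 1 lists the values for the parameters used in \cite{LGY}, namely $(m,l)=(2,1)$ in $MB1$ and $(1,2)$ in $MB2$ and $MB3$.

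\begin{center}
Table 1. The lower bounds in Example 1, in units of $\kappa q$\\[3pt]
\begin{tabular}{cccccccc}
\hline
$\overline{LB}1=LB1$ & $LB2$ & $LB3$ & $MB1$ & $MB2$ & $MB3$ & $OB$ & sum\\
3.338 & 3.962 & 3.971 & 3.984 & 3.977 & 3.868 & 4 & 4\\
\hline
\end{tabular}
\end{center}

\vskip0.1in

\noindent {\bf 3. Optimal sum uncertainty relations for $N$ unitary channels in terms of $(\alpha,\beta,\gamma)$ MWWYD skew information}\\

Unitary channels $\Phi_t(\rho)=U_t\rho U_t^\dag$ are the case $n=1$. The data are $D_{ts}=\K(U_t+U_s)$ for $t\neq s$, and $D_{tt}=0$. The operators constructed in the proof of Theorem 1 are then unitary, so $OB$ remains optimal among bounds that are only required to hold for unitary channels. Define
\[
\mu=\min\Big\{\sum_{t<s}\omega_{ts}\sqrt{D_{ts}}:\ \omega_{ts}=\omega_{st}\geq0,\ \sum_{s\neq t}\omega_{ts}=1\ \text{for all }t\Big\}.
\]

\noindent{\bf Theorem 5} For any unitary operators $U_1,\dots,U_N$,
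\begin{equation}
\sum_{t=1}^N\K(U_t)\geq OB\geq\max\{CB,FB\},
\end{equation}
where
\begin{equation}
CB=\frac N{4(N-1)}\Tr(H_NDH_N)_-,\qquad FB=\frac1{N-2}\Big(\sum_{t<s}D_{ts}-\mu^2\Big)\geq LB1 .
\end{equation}
For $N=3$ we have $OB=FB=LB1$. For $N=4$ we have $OB=FB$, with
\begin{equation}\label{mu4}
\mu=\min\big\{\sqrt{D_{12}}+\sqrt{D_{34}},\ \sqrt{D_{13}}+\sqrt{D_{24}},\ \sqrt{D_{14}}+\sqrt{D_{23}}\big\}.
\end{equation}

\noindent\textit{Proof} The bound $CB$ is Theorem 2 with $B=0$. For admissible weights, $\sum_tv_t=\sum_{t<s}\omega_{ts}(v_t+v_s)$, so $z=\|\sum_tv_t\|\leq\mu$. The first identity in (\ref{id}) now gives $S\geq FB$ for arbitrary vectors, and hence $OB\geq FB$. The uniform weights $\omega_{ts}=1/(N-1)$ give $FB\geq LB1$.

By the same identity, $OB=FB$ follows if there are vectors $v'_t$ with the given data and $\|\sum_tv'_t\|=\mu$. For $N=3$ only the uniform weights are admissible, and the three equations $v'_t+v'_s=\sqrt{D_{ts}}$ have a solution in real numbers, whose sum is $\mu$.

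For $N=4$ the constraints force complementary pairs to have equal weights, which gives (\ref{mu4}). For $s=2,3,4$ let $D'_{1s}$ be the datum of the pair complementary to $\{1,s\}$. Then
\[
\big|\sqrt{D_{1s}}-\sqrt{D'_{1s}}\big|\leq z\leq\mu\leq\sqrt{D_{1s}}+\sqrt{D'_{1s}} .
\]
So, given $\zeta\in\mathbb R^2$ of norm $\mu$, there are $y_s\in\mathbb R^2$ with $\|y_s\|^2=D_{1s}$ and $\|\zeta-y_s\|^2=D'_{1s}$. The vectors $v'_1=(y_2+y_3+y_4-\zeta)/2$ and $v'_s=y_s-v'_1$ have sum $\zeta$ and the required data. $\Box$\\

{\bf Example 2} Take $\rho$ and $\kappa$ as in Example 1. For $N\geq4$ and $0<\varphi<\pi/2$, consider the rotations
\[
U_t=\exp\big[\mathrm i\varphi(\sigma_1\cos\phi_t+\sigma_2\sin\phi_t)\big],\qquad\phi_t=2\pi t/N .
\]
Then $G_{ts}=k\cos(\phi_t-\phi_s)$ with $k=\kappa\sin^2\varphi$, and $S=Nk$. The matrix $Z_{ts}=\cos2(\phi_t-\phi_s)$ satisfies (\ref{Z}), so $OB=S$ for every $N\geq4$.

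Next, $D=2k\one\one^T+2G-4kI$. On $\one^\perp$ the matrix $H_NDH_N$ has the eigenvalue $(N-4)k$ twice and the eigenvalue $-4k$ with multiplicity $N-3$. Hence $CB=\frac{N-3}{N-1}S$.

For the earlier bounds, $p^+_{ts}=2\sqrt k\,|\cos\frac{\phi_t-\phi_s}2|$ and $p^-_{ts}=2\sqrt k\,|\sin\frac{\phi_t-\phi_s}2|$. As $N\to\infty$, their means tend to $4\sqrt k/\pi$ and their mean squares to $2k$. Thus $\Delta_\pm/(N^2k)\to1-8/\pi^2$ and $LB1/S\to1-4/\pi^2$. For any fixed $m$ and $l$, every bound of Section 1 therefore loses a fixed fraction of the sum. Table 2 gives the limits for the same parameters as in Table 1.

\begin{center}
Table 2. Limit of the ratio of each bound to the sum in Example 2\\[3pt]
\begin{tabular}{cccccc}
\hline
$LB1$ & $LB2$ & $LB3$ & $MB1$, $MB2$ & $MB3$ & $CB$, $OB$\\[2pt]
$1-\frac4{\pi^2}$ & $\frac8{\pi^2}$ & $\frac12+\frac4{\pi^2}$ & $\frac23+\frac8{3\pi^2}$ & $1-\frac4{3\pi^2}$ & $1$\\[3pt]
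0.595 & 0.811 & 0.905 & 0.937 & 0.865 & 1\\
\hline
\end{tabular}
\end{center}

\vskip0.1in

\noindent {\bf 4. Conclusions}\\

We have identified the optimal sum uncertainty relation for $N$ quantum channels in terms of the $(\alpha,\beta,\gamma)$ MWWYD skew information of any prescribed real combinations of Kraus operators. No further norm inequality can improve on it with the same data. For pairwise sums its relative error is $O(\sqrt{r/N})$, this order is sharp, and the error vanishes when no channel outweighs the rest. The closed-form bound $CB$ has an error that does not grow with $N$. Under the hypothesis of Theorem 4 it exceeds the earlier bounds considered there by an amount linear in $N$, although it uses fewer quantities. The proofs of Theorems 2 to 5 use only that $\K$ is a nonnegative quadratic form, so these theorems also hold for the metric-adjusted skew information and for the variance, with $r$ the rank of the corresponding Gram matrix.

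\end{document}
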